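\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\bfS}{\mathbf S}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Constant scalar curvature on Sasaki five-manifolds]{Constant scalar curvature Sasaki metrics on simply connected five-manifolds}
\author{Claude}
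\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed simply connected $5$-manifold which admits a Sasakian structure admits one of constant scalar curvature. We also determine those on which the transverse scalar curvature can be a positive constant, that is, the links of scalar-flat K\"ahler cones. The main tool is an entropy estimate for the K-energy of an orbifold surface. Some hypothesis on the fundamental group is needed: in every odd dimension at least five there are aspherical Sasaki manifolds with no extremal Sasaki metric at all.
\end{abstract}

\maketitle

\section{Introduction}

When does a manifold of Sasaki type carry a Sasaki metric of constant scalar curvature (cscS)? Most of what is known concerns one Sasaki cone at a time. Boyer, Huang and Legendre \cite{BHL} proved that the Einstein--Hilbert functional is proper, so the transversal Futaki invariant always vanishes somewhere in the cone. Deeper obstructions remain. Some Sasaki cones contain no extremal metric \cite{BvC,BHLT}, and for a given Reeb field existence is governed by the K-energy and by K-stability \cite{He,JP}. However, a manifold usually carries many Sasaki cones, and these results leave open whether it must carry \emph{some} cscS metric. In dimension three it must \cite{Bel}. We settle the question for simply connected manifolds of dimension five.

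\begin{theorem}\label{thmA}
A closed simply connected $5$-manifold $N$ admits a cscS metric if and only if it admits a Sasakian structure. If $b_2(N)\geq1$, the metric can be chosen quasi-regular, with negative transverse scalar curvature.
\end{theorem}

It is not known which simply connected $5$-manifolds are Sasakian, and the proof does not need this. The new metric need not be compatible with the original contact structure.

The last section of \cite{BHL} relates the positivity of the total transverse scalar curvature $\bfS_\xi$ to rational curves on the quotient. In dimension five we obtain a complete topological description of this positivity, and we realize it by cscS metrics. Recall that a cscS metric has transverse scalar curvature $s^T>0$ exactly when a transverse homothety makes its K\"ahler cone scalar-flat.

\begin{theorem}\label{thmB}
For a closed simply connected $5$-manifold $N$ the following are equivalent.
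\begin{enumerate}
\item $N$ admits a Sasakian structure with $\bfS_\xi>0$.
\item $N$ admits a cscS metric with $s^T>0$; that is, $N$ is the link of a scalar-flat K\"ahler cone.
\item $w_2(N)$ is the reduction of an integral class, and either
\begin{enumerate}
\item $b_2(N)\ge1$ and the torsion of $H_2(N,\Z)$ is $(\Z/m)^{2g}$ for some $m\geq 2$, $g\geq0$, or
\item $H_2(N,\Z)$ is one of $0$, $(\Z/m)^2$ with $30\nmid m$, $(\Z/5)^4$, $(\Z/4)^4$, $(\Z/3)^4$, $(\Z/3)^6$, $(\Z/3)^8$, $(\Z/2)^{2g}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{rem}\label{remKPW}
The list in (b) is not new. By Koll\'ar \cite{Ko1,Ko2} and Park--Won \cite{PW}, a simply connected rational homology $5$-sphere has a Sasakian structure of positive type if and only if it has a Sasaki--Einstein metric, and this happens exactly when it is spin and appears in (b). We use this result. By contrast, in (a) both $m$ and $g$ are arbitrary, whereas positive type forces $g\le1$ as soon as $m\geq6$ \cite{Ko1}. For other recent constructions of positive cscS metrics, by joins and products, see \cite{ALP,BTF}.
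\end{rem}

The analytic result behind Theorem~\ref{thmA} does not involve the fundamental group.

\begin{theorem}\label{thmC}
Let $\cX$ be a projective orbifold surface with cyclic local groups and pseudo-effective orbifold canonical class. There is a non-empty open cone $U$ of ample classes such that every smooth Seifert bundle over $\cX$ defined by a class in $U$ carries a cscS metric.
\end{theorem}

For smooth surfaces the corresponding K\"ahler statement follows by solving the equation on the minimal model \cite{JSS,SD} and gluing \cite{AP}; see \cite{Shu} for K\"ahler surfaces up to deformation. The contractions in the minimal model program of an orbifold are more varied, and we do not glue. We show instead that the contracted curves cost the K-energy only a small fraction of the entropy. A related persistence of coercivity under resolutions is proved by compactness in \cite{BJT}. Our estimate uses the auxiliary Monge--Amp\`ere equation of Guo--Phong--Tong \cite{GPT}, and quantifies the principle of \cite{DGL} that finite entropy improves the integrability of a potential.

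Finally, Theorem~\ref{thmA} fails for general fundamental groups.

\begin{theorem}\label{thmD}
For every $n\geq2$ there are closed aspherical Sasaki manifolds $N^{2n+1}$, of infinitely many homotopy types, such that no closed manifold homotopy equivalent to $N$ admits an extremal Sasaki metric.
\end{theorem}

This combines the instability mechanism of Panov--Ross \cite{PR} with the rigidity theorems of Conner--Raymond \cite{CR} and Siu \cite{Siu}. We do not know whether simply connected examples exist in dimension seven or higher.

Section~\ref{secfacts} collects facts and conventions. The entropy estimate and Theorem~\ref{thmC} are proved in Section~\ref{secentropy}, and they are applied in Section~\ref{secfive} to prove Theorem~\ref{thmA}. Section~\ref{secpos} treats positive scalar curvature, and Section~\ref{secasph} contains the aspherical examples.

\section{Facts and conventions}\label{secfacts}

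\subsection{Seifert bundles}
Our reference for this subsection is \cite[Chapters 4 and 7]{BG}. Every Sasakian structure can be approximated in its Sasaki cone by quasi-regular ones. In dimension five, the leaf space of a quasi-regular structure is an orbifold $\cX=(X,\Delta)$ with cyclic local groups. Here $X$ is a normal projective surface with quotient singularities, $\Delta=\sum(1-\frac1{m_i})D_i$ is the branch divisor, and the pair $(X,\Delta)$ is klt. We write $K=K_X+\Delta$ for the orbifold canonical bundle and $\Lambda$ for the group of holomorphic orbi-line bundles.

Call $L\in\Lambda$ \emph{faithful} if every local group acts faithfully on the fibre of $L$. If $L$ is faithful and ample, the unit circle bundle $N_L\subset L^{-1}$ is a smooth manifold. Up to a constant factor, each orbifold K\"ahler form in $c_1(L)$ is the transverse K\"ahler form of a Sasakian structure on $N_L$, and $\bfS_\xi$ is a positive multiple of $-K\cdot L$. All quasi-regular structures arise in this way.

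Let $N$ be a closed simply connected $5$-manifold such that $w_2(N)$ is the reduction of an integral class. Then $w_2$ vanishes on the torsion of $H_2(N,\Z)$. By Barden's classification \cite{Bar}, \emph{$N$ is determined up to diffeomorphism by $H_2(N,\Z)$ and by whether it is spin}, and it is spin if $b_2(N)=0$. This applies to Sasaki manifolds, where $w_2$ is the reduction of the first Chern class of the contact bundle.

\begin{proposition}\label{proptop}
If some $N_L$ is simply connected, then $\pi_1^{orb}(\cX)=1$. Suppose that $\pi_1^{orb}(\cX)=1$. Then $\Lambda$ is a lattice spanning the real N\'eron--Severi space of $X$. For $L$ faithful and ample, $N_L$ is simply connected if and only if $L$ is primitive in $\Lambda$. In that case
\begin{equation}\label{eqH2}
H_2(N_L,\Z)\cong\Z^{b_2(X)-1}\oplus\bigoplus_i(\Z/m_i)^{2g(D_i)},
\end{equation}
and $N_L$ is spin if and only if $K\in2\Lambda$ or $K-L\in2\Lambda$.
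\end{proposition}

\begin{proof}
The homotopy sequence of the Seifert fibration shows that $\pi_1^{orb}$ is a quotient of $\pi_1(N_L)$. If $\pi_1^{orb}=1$, it shows that $\pi_1(N_L)$ is the cokernel of $c_1(L):\pi_2^{orb}\to\Z$. Moreover $H^2_{orb}(\cX,\Z)=\mathrm{Hom}(\pi_2^{orb},\Z)$, and the exponential sequence identifies $\Lambda$ with a saturated sublattice of this group. Formula \eqref{eqH2} is \cite[Theorem 5.7]{Ko1}. Finally $w_2(N_L)$ is the pull-back of $K$ modulo $2$, and by the Gysin sequence the kernel of the pull-back on $H^2_{orb}(\cX,\Z/2)$ is generated by $L$.
\end{proof}

\subsection{The K-energy}
Forms on $\cX$ are smooth in the orbifold sense unless we say otherwise, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Ample classes contain K\"ahler forms, and Yau's theorem holds on $\cX$.

\begin{convention}
In the analytic arguments, $L$ is a positive real multiple of the class of a faithful ample bundle. We write $N_L$ for the corresponding Sasaki manifold and identify forms on $\cX$ with basic forms on $N_L$. The letter $C$ and the symbol $O(1)$ denote bounds which may depend on $L$ and on auxiliary choices, but not on the K\"ahler potential.
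\end{convention}

Fix a K\"ahler form $\omega\in L$ and a smooth probability volume form $\mu$. Put $V=L^2$, $\omega_\vp=\omega+dd^c\vp$ and $\cH=\{\vp:\omega_\vp>0\}$, and let
\[
\MA(\vp)=\frac{\omega_\vp^2}V,\qquad \Ent(\vp)=\int\log\frac{\MA(\vp)}{\mu}\,\MA(\vp)\geq0 .
\]
For a closed $(1,1)$-form $\theta$, the energies $\cE$ and $\cE_\theta$ vanish at $0$ and satisfy
\begin{equation}\label{eqcocycle}
\begin{split}
\cE(\vp)-\cE(\vp')&=\frac1{3V}\int(\vp-\vp')(\omega_\vp^2+\omega_\vp\wedge\omega_{\vp'}+\omega_{\vp'}^2),\\
\cE_\theta(\vp)-\cE_\theta(\vp')&=\frac1V\int(\vp-\vp')\,\theta\wedge(\omega_\vp+\omega_{\vp'}).
\end{split}
\end{equation}
For a class $B$ put $\bar B=2B\cdot L/V$, and for $\theta\in B$ put $\cJ_\theta=\cE_\theta-\bar B\cE$. This functional is invariant under adding constants to $\vp$. Changing $\theta$ or $\omega$ by $dd^c$ of a continuous potential changes it by $O(1)$. We therefore write $\cJ_B$; it is linear in $B$ up to $O(1)$. The K-energy is given by Chen's formula \cite{Ch}
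\[
\cM=\Ent+\cJ_K+O(1).
\]
The functional $\cJ_\omega$ is Aubin's $I-J$. It is non-negative, and for $\vp\le0$ we have
\begin{equation}\label{eqIJ}
\cJ_\omega(\vp)=\frac1{3V}\int\vp\,(\omega^2+\omega\wedge\omega_\vp-2\omega_\vp^2)\le\int(-\vp)\MA(\vp).
\end{equation}

Jensen's inequality gives, for bounded $h$,
\begin{equation}\label{eqJensen}
\int h\,\MA(\vp)\le\Ent(\vp)+\log\int e^h\mu .
\end{equation}
Fix an ample class $H$. By the positivity of Tian's invariant on orbifolds \cite{DK}, there is $\alpha>0$ such that $\int e^{\alpha(\sup\psi-\psi)}\mu\le C$ for all potentials $\psi$ of $H$. The \emph{same} $\alpha$ works for every $L$ such that $H-L$ is ample, because then $\omega$ is dominated by a K\"ahler form in $H$. For such $L$ and $\vp,\psi\in\cH$,
\begin{equation}\label{eqalpha}
\alpha\int(\sup\psi-\psi)\MA(\vp)\le\Ent(\vp)+C .
\end{equation}

Existence will come from He's Sasaki version of the Chen--Cheng theorem.

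\begin{theorem}[\cite{CC,He}]\label{thmHe}
Let $G$ be a finite group of automorphisms of $\cX$ preserving $\omega$. If $\cM\geq\delta\Ent-C$ on $G$-invariant potentials for some $\delta>0$, then $N_L$ carries a cscS metric with transverse K\"ahler class proportional to $L$.
\end{theorem}

For trivial $G$ this is a case of \cite[Theorem 1]{He}, since \eqref{eqalpha} makes $\cM$ proper. A non-trivial $G$ occurs only in Section~\ref{secpos}, and the same proof applies, as we now recall. Consider Chen's path
\[
t(s_\vp-\bar s)=(1-t)(\tr_{\omega_\vp}\omega-2).
\]
The set of $t\in[0,1)$ for which it is solvable is open and contains $0$. For $t<1$ a solution is, up to a constant, the unique minimizer of $t\cM+(1-t)\cJ_\omega$; see \cite{CC}, and \cite{He,vC} for the Sasaki setting. Hence the solution is $G$-invariant. For $t>0$ it satisfies $\cM(\vp)\le\cM(0)$, so its entropy is bounded. The a priori estimates of \cite[Theorem 2]{He} then continue the path to $t=1$.

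We also need the following lower bound, due to Chen \cite{Ch} for manifolds.

\begin{lemma}\label{lemChen}
If $B$ and $\bar BL-B$ are ample, then $\cJ_B\geq-C$.
\end{lemma}

\begin{proof}
Let $\theta\in B$ be K\"ahler. Since $(\bar BL-B)^2=B^2$, Yau's theorem gives a K\"ahler form $\chi\in\bar BL-B$ with $\chi^2=\theta^2$. Take $\omega=(\chi+\theta)/\bar B$ as the reference form. Then $2\theta\wedge\omega=\bar B\omega^2$, so $0$ is a critical point of $\cJ_\theta$. By \cite{GZ}, for $\epsilon>0$ any $\vp\in\cH$ is joined to $0$ by a smooth path $(\vp_t)_{t\in[0,1]}$ in $\cH$ with
\[
\big(\ddot\vp_t-\tr_{\omega_{\vp_t}}(d\dot\vp_t\wedge d^c\dot\vp_t)\big)\,\omega_{\vp_t}^2=\epsilon\,\omega^2 .
\]
Along this path $\cE''=\epsilon$. Also $d\dot\vp_t\wedge d^c\dot\vp_t\le\ddot\vp_t\,\omega_{\vp_t}$, so
\[
\cE_\theta''=\frac2V\int(\ddot\vp_t\,\omega_{\vp_t}-d\dot\vp_t\wedge d^c\dot\vp_t)\wedge\theta\geq0 .
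\]
Thus $\cJ_\theta(\vp)\geq-\bar B\epsilon/2$. Let $\epsilon\to0$.
\end{proof}

\section{An entropy estimate for the K-energy}\label{secentropy}

In this section $H-L$ is ample and $\alpha$ is as in \eqref{eqalpha}. We normalize $\vp\in\cH$ by $\sup\vp=-1$ and put $A=\int(-\vp)\MA(\vp)\geq1$. By \eqref{eqalpha},
\begin{equation}\label{eqA}
\alpha A\le\Ent(\vp)+C .
\end{equation}

\begin{lemma}\label{lemGPT}
We have $\displaystyle\int(-\vp)^{3/2}\MA(\vp)\le\frac5{2\alpha}A^{1/2}\big(\Ent(\vp)+C\big)$.
\end{lemma}

\begin{proof}
Following \cite{GPT}, solve $\omega_\psi^2=A^{-1}(-\vp)\,\omega_\vp^2$ with $\sup\psi=0$. Let $\lambda=2A/3$ and $\sigma=(9A/4)^{1/3}$, and consider
\[
\Phi=-\vp-\sigma(\lambda-\psi)^{2/3}.
\]
The function $\tau=\frac23\sigma(\lambda-\psi)^{-1/3}$ is at most $1$. At a maximum point of $\Phi$ we have $dd^c\vp\geq\tau\,dd^c\psi$, hence $\omega_\vp\geq\tau\,\omega_\psi$. Taking determinants gives $-\vp\le A\tau^{-2}=\sigma(\lambda-\psi)^{2/3}$ at that point. So $\Phi\le0$ everywhere, that is,
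\[
(-\vp)^{3/2}\le A^{1/2}\big(A-\tfrac32\psi\big).
\]
Integrate against $\MA(\vp)$ and apply \eqref{eqalpha} and \eqref{eqA}.
\end{proof}

The next estimate is the main tool. It says that an effective divisor of small degree costs little entropy.

\begin{proposition}\label{propF}
Let $F$ be an effective real divisor, and let $c>0$ be such that $cL-F$ is ample. For every $R\geq1$,
\[
\cJ_F\geq-\frac1\alpha\left(2R\,\frac{F\cdot L}{L^2}+\frac{5c}{\sqrt R}\right)\Ent-C .
\]
\end{proposition}

\begin{proof}
Choose a smooth form $\theta$ in the class of $F$ with $\theta\le c\,\omega$. Since $\cE(\vp)\le0$ and $\bar F\geq0$, it suffices to bound $\cE_\theta(\vp)$ from below.

Put $T=RA$. Let $\chi$ be a smooth convex function with $0\le\chi'\le1$ and
\[
\max(x,-T)\le\chi(x)\le\max(x,-T)+1 .
\]
Then $\vp'=\chi(\vp)$ lies in $\cH$ and $\vp'\geq-T$. By the Poincar\'e--Lelong formula, $\theta=[F]-dd^c\rho$ for an integrable function $\rho\le0$. Therefore
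\begin{equation}\label{eqbounded}
V\cE_\theta(\vp')=\int_F\vp'(\omega+\omega_{\vp'})-\int\rho\,(\omega_{\vp'}^2-\omega^2)\geq-2RA\,(F\cdot L)-C .
\end{equation}

It remains to compare $\vp$ with $\vp'$. The difference $u=\vp'-\vp$ is a non-increasing function of $\vp$, and $0\le u\le(-\vp-T)_++1$. Integration by parts gives
\[
\int u\,\omega\wedge(\omega_\vp-\omega_{\vp'})=\int du\wedge d^cu\wedge\omega\geq0
\]
and
\[
\int u\,(\omega_\vp-\omega)\wedge\omega_\vp=-\int du\wedge d^c\vp\wedge\omega_\vp\geq0 .
\]
Together with \eqref{eqcocycle} and $\theta\le c\,\omega$, these inequalities yield
\[
\cE_\theta(\vp')-\cE_\theta(\vp)\le\frac cV\int u\,\omega\wedge(\omega_\vp+\omega_{\vp'})\le2c\int u\,\MA(\vp).
\]
Now $(-\vp-T)_+\le T^{-1/2}(-\vp)^{3/2}$. By Lemma~\ref{lemGPT} the right-hand side is therefore at most $5c\,\alpha^{-1}R^{-1/2}\Ent(\vp)+C$. Combine this with \eqref{eqbounded} and \eqref{eqA}.
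\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The minimal model program for the klt surface $(X,\Delta)$ \cite[Theorem 3.47]{KM} gives birational morphisms
\[
X=X_r\to X_{r-1}\to\dots\to X_0
\]
of $\mathbb Q$-factorial projective surfaces. Each $X_i\to X_{i-1}$ contracts one curve on which $K_{X_i}+\Delta_i$ is negative, and $P=K_{X_0}+\Delta_0$ is nef. Suppressing pull-backs, we have
\[
K=P+F_1+\dots+F_r ,
\]
where $F_i$ is a positive multiple of the curve contracted by $X_i\to X_{i-1}$. The $F_i$ are effective and mutually orthogonal, and $F_i$ is orthogonal to classes pulled back from $X_{i-1}$. If $B$ is ample on $X_{i-1}$, then $B-\epsilon F_i$ is ample on $X_i$ for all small $\epsilon>0$.

Fix an ample class $H_0$ on $X_0$. We look for a class of the form
\[
L=P+\tau H_0-\sum\epsilon_iF_i,\qquad \tau,\epsilon_i\in(0,1].
\]
Choose $H$ so that $H-L$ is ample for all these classes. This fixes $\alpha$.

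First we choose $\tau$. Put $L_0=P+\tau H_0$ and $\lambda=2P\cdot L_0/L_0^2+\alpha/4$. We claim that $\lambda L_0-P$ is ample on $X_0$ for small $\tau$. This is clear if $P\equiv0$. Otherwise $P\cdot H_0>0$, and as $\tau\to0$ the ratio $2P\cdot L_0/L_0^2$ tends to $2$ if $P^2>0$ and to $1$ if $P^2=0$. So $\lambda>1$ for small $\tau$, and the claim follows. Fix such a $\tau$.

Next we construct ample classes $L_i=L_{i-1}-\epsilon_iF_i$ on $X_i$ inductively. Given $L_{i-1}$, choose $c_i$ so that $c_iL_{i-1}-F_i$ is ample on $X_i$. Then choose $R_i\geq1$ with $5c_i/\sqrt{R_i}<\alpha/(8r)$. Finally take $\epsilon_i>0$ so small that
\begin{itemize}
\item $L_i$, $\lambda L_i-P$ and $c_jL_i-F_j$ for $j\le i$ are ample on $X_i$;
\item $L_i^2>L_0^2/2$ and $4R_i\epsilon_i|F_i^2|/L_0^2<\alpha/(8r)$.
\end{itemize}
For $L=L_r$ we have $F_i\cdot L=\epsilon_i|F_i^2|$ and $\bar P=2P\cdot L_0/L^2\geq 2P\cdot L_0/L_0^2$. Hence the classes
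\[
L,\qquad H-L,\qquad (\bar P+\tfrac\alpha4)L-P,\qquad c_iL-F_i\quad(1\le i\le r)
\]
are ample on $X$, and
\[
\sum_i\left(2R_i\,\frac{F_i\cdot L}{L^2}+\frac{5c_i}{\sqrt{R_i}}\right)<\frac\alpha4 .
\]
These conditions are open in $L$. Let $U$ be the cone over the set of classes satisfying them.

Let $L$ satisfy the conditions and be proportional to a faithful bundle. Proposition~\ref{propF} gives $\sum\cJ_{F_i}\geq-\frac14\Ent-C$. Lemma~\ref{lemChen} applies to $B=P+\frac\alpha4L$, because $\bar BL-B=(\bar P+\frac\alpha4)L-P$. With \eqref{eqIJ} and \eqref{eqA} it gives
\[
\cJ_P\geq-\tfrac\alpha4\cJ_L-C\geq-\tfrac14\Ent-C .
\]
Thus $\cM\geq\frac12\Ent-C$, and Theorem~\ref{thmHe} applies.
\end{proof}

\section{Applications in dimension five}\label{secfive}

\subsection{Changing the Seifert bundle}
By Proposition~\ref{proptop} and Barden's classification, a simply connected $N_L$ depends only on $\cX$ and on $L$ modulo $2$. This leaves enough freedom to reach any open cone.

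\begin{lemma}\label{lemlattice}
Suppose that $\pi_1^{orb}(\cX)=1$ and that $\Lambda$ has rank at least two. Let $L_0\in\Lambda\setminus2\Lambda$ be faithful. Then every non-empty open cone $U$ contains a faithful primitive $L$ with $L-L_0\in2\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ be twice the least common multiple of the orders of the local groups. Write $L_0=de$ with $e$ primitive. The hypotheses imply that $\gcd(d,M)=1$. Choose $e'$ such that $e,e'$ is a basis of a saturated sublattice and $xe+e'\in U$ for some real $x$. Take $L=ae+M^je'$, where $a\equiv d\pmod M$ and $|a-M^jx|\le M$. Then $L$ is primitive. It is faithful because $L-L_0\in M\Lambda$, and it lies in $U$ for large $j$.
\end{proof}

\begin{lemma}\label{lemtwo}
Suppose that $\pi_1^{orb}(\cX)=1$ and that two branch curves have positive genus. Then $K$ is pseudo-effective and not numerically trivial.
\end{lemma}

\begin{proof}
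Let $D_1,D_2$ be the two curves, and let $\tilde D_i$ be their strict transforms on a resolution $\tilde X$. The singularities of $X$ are rational and $b_1(X)=0$, so $H^1(\tilde X,K_{\tilde X})=0$. By adjunction, $H^0(K_{\tilde X}+\tilde D_i)$ surjects onto $H^0(K_{\tilde D_i})\neq0$. Hence $K_X+D_i$ is linearly equivalent to an effective divisor. Since $\Delta\geq\frac12(D_1+D_2)$, the class $K$ is pseudo-effective. If it were numerically trivial, it would be zero in the lattice $\Lambda$. This is impossible, because the local group along $D_1$ acts non-trivially on $K$.
\end{proof}

\subsection{Two families of models}\label{secmodels}
When at most one branch curve has positive genus, we replace the orbifold by an explicit one. Rational branch curves do not contribute to \eqref{eqH2}, so they can be added freely; this device also appears in the construction of Sasakian structures of negative type, see \cite{MST}.

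Fix integers $k\geq1$, $m\geq2$ and $g\geq0$, with $m=3$ if $g=0$. Let $a=0$ if $m$ and $g$ are both even, and $a=1$ otherwise. Let $S=\mathbb F_a\to\PP^1$ be the Hirzebruch surface, with fibre class $f$, base coordinate $x$ and fibre coordinates $[y_0:y_1]$. Fix a very ample class $\theta_0$ on $S$ with $\theta_0\cdot f=1$. Consider the curve
\[
D=\{h_0(x)y_0^2+h_1(x)y_1^2=0\}\subset S,
\]
where $h_0,h_1$ are binary forms of degrees $g+1\pm a$ and $h_0h_1$ has $2g+2$ distinct roots. It is a smooth connected curve of genus $g$. By adjunction its class is $-K_S+(g-1)f$, so $D^2=4g+4>0$. Put
\[
\Delta=\Big(1-\frac1m\Big)D+\sum_{i=1}^{\ell}\Big(1-\frac1{p_i}\Big)C_i ,
\]
where the $p_i\geq5$ are distinct primes not dividing $m$. The smooth rational curves $C_i$ are chosen in one of two ways.
\begin{itemize}
\item[$(-)$] They are general members of $|\theta_0|$, and $\ell$ is so large that $K_S+\Delta$ is ample.
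\item[$(+)$] They are general fibres, and $\ell=2$.
\end{itemize}
Let $X$ be the blow-up of $S$ at $k-1$ general points of the section $\{y_0=0\}$, and let $\cX=(X,\Delta)$. The divisor $\Delta$ has simple normal crossings and pairwise coprime multiplicities. So the local groups are cyclic, and $K$ is faithful.

\begin{lemma}\label{lemmodels}
In both models, every non-empty open cone of ample classes contains faithful bundles $L$ and $L'$ with the following properties. The manifolds $N_L$ and $N_{L'}$ are simply connected with second homology $\Z^k\oplus(\Z/m)^{2g}$, the first is spin, and the second is not.
\end{lemma}

\begin{proof}
We first check that $\pi_1(X\setminus\Delta)=\pi_1(S\setminus\Delta)$ is abelian. In case $(-)$ all components of $\Delta$ are smooth with positive self-intersection, and this is Nori's theorem \cite[Proposition 3.27]{No}. In case $(+)$, the map $S\setminus\Delta\to\mathbb C^*$ is smooth and surjective with general fibre $\mathbb C^*$. By \cite[Lemma 1.5]{No}, the group is generated by the group of a general fibre and a meridian of $C_1$. These commute, since the pair $(S,D)$ is a product near $C_1$.

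It follows that $\pi_1^{orb}(\cX)$ is the cokernel of the intersection map
\[
H_2(X,\Z)\to\Z/m\oplus\bigoplus\Z/p_i .
\]
The multiplicities are pairwise coprime. So the cokernel is trivial provided that no branch curve is divisible by a prime factor of its own multiplicity. The classes of the $C_i$ are primitive. Since $D\cdot f=2$, only the prime $2$ can divide $D$. Modulo $2$ we have $K_S\equiv af$ and $D\equiv(a+g-1)f$, and this is non-zero when $m$ is even. Hence $\pi_1^{orb}(\cX)=1$.

The group $\Lambda/\Pic(X)$ is cyclic of order $m\prod p_i$. If $m$ is odd, then $\Lambda/2\Lambda=\Pic(X)/2\Pic(X)$ has at least four elements, and $K\equiv K_X\not\equiv0$ because $a=1$. If $m$ is even, no faithful bundle lies in $2\Lambda$, and the image of $\Pic(X)$ in $\Lambda/2\Lambda$ has index two and so is non-zero. In either case $K\notin2\Lambda$, and there is $B\in\Pic(X)$ with $B\notin2\Lambda$ and $K+B\notin2\Lambda$. Apply Lemma~\ref{lemlattice} to $L_0=K$ and to $L_0=K+B$, and then Proposition~\ref{proptop}.
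\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Write $N=N_L$ for a quasi-regular Sasakian structure with quotient $\cX$. Then $\pi_1^{orb}(\cX)=1$ and $L$ is primitive.

Suppose first that $b_2(N)=0$. Then $K$ is a multiple of $L$. If $K$ is pseudo-effective, Theorem~\ref{thmC} applies to $L$, since there is only one ample ray. Otherwise the structure is of positive type, and $N$ has a Sasaki--Einstein metric by Remark~\ref{remKPW}.

Suppose next that $b_2(N)\geq1$ and that two branch curves have positive genus. By Lemma~\ref{lemtwo}, Theorem~\ref{thmC} provides an open cone $U$. There is a faithful primitive $L'\in U$ with $L'-L\in2\Lambda$: take $L'=L$ if $\Lambda$ has rank one, and use Lemma~\ref{lemlattice} otherwise. Then $N_{L'}$ is diffeomorphic to $N$ and carries a cscS metric. Since $K\cdot L'>0$, its transverse scalar curvature is negative.

In the remaining case, \eqref{eqH2} gives $H_2(N,\Z)=\Z^k\oplus(\Z/m)^{2g}$ with $k\geq1$, where we take $m=3$ if $g=0$. The model $(-)$ has big canonical class. By Theorem~\ref{thmC} and Lemma~\ref{lemmodels}, it has a simply connected Seifert bundle with the same homology and spin type as $N$, carrying a cscS metric with $s^T<0$. This bundle is diffeomorphic to $N$. \hfill$\Box$

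\section{Positivity and rational fibrations}\label{secpos}

We now solve the equation on the model $(+)$, in classes for which the fibres of $\pi:X\to\PP^1$ are small. Such adiabatic classes go back, for fibred surfaces, to Fine \cite{Fi}. Here the general fibre is a sphere with two cone points and some fibres degenerate, so we again estimate the K-energy. The involution $\iota:[y_0:y_1]\mapsto[-y_0:y_1]$ acts on $\cX$. It exchanges the two cone points, and this provides the margin we need.

\begin{proposition}\label{proppos}
In the model $(+)$ there is a non-empty open cone of ample classes $L$ with $K\cdot L<0$ such that $N_L$ carries a cscS metric whenever $L$ is faithful.
\end{proposition}

\subsection{The setting}
Let $E_1,\dots,E_{k-1}$ be the exceptional curves, lying over $x_1,\dots,x_{k-1}\in\PP^1$. Put $\kappa=2/m\le1$. On $S$ we have
\[
K_S+\Delta=\tfrac1mK_S+\beta_0f,\qquad \beta_0=(1-\tfrac1m)(g-1)+2-\tfrac1{p_1}-\tfrac1{p_2}.
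\]
Our choices give $\beta_0>\kappa$, so $(K_S+\Delta)^2=2\kappa(\kappa-\beta_0)<0$. Write $K_S+\Delta=-\kappa\theta_0+\gamma f$. The last inequality says that $2\gamma-\kappa\theta_0^2>0$.

Represent $\theta_0$ by an $\iota$-invariant K\"ahler form on the manifold $S$. Let $s_j$ be a section defining $E_j$, and put $\rho=\sum\epsilon_j\log|s_j|^2$. For suitable invariant Hermitian metrics and small $\epsilon_j\in(0,\frac1{24})$, we have $\rho\le0$, and $\theta_0+dd^c\rho$ extends across the $E_j$ to an invariant K\"ahler form $\vartheta$ on the manifold $X$. Its class is $\theta_0-\sum\epsilon_jE_j$. Put $V_0=\vartheta^2$ and consider
\[
L=\vartheta+bf,\qquad V=L^2=V_0+2b,\qquad b\geq1 .
\]
As $b$ and the $\epsilon_j$ vary, the rays of these classes fill an open cone. We have $K=K'+F$, where
\[
K'=-\kappa\vartheta+\gamma f,\qquad F=\sum(1-\kappa\epsilon_j)E_j,\qquad \bar K'=-\kappa+\frac{\gamma'}V,
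\]
and
\[
\gamma'=2\gamma-\kappa V_0\geq2\gamma-\kappa\theta_0^2>0 .
\]

Let $\nu=V_0^{-1}\pi_*(\vartheta^2)$, a probability measure on $\PP^1$. Its density has at most logarithmic poles, at the $x_j$. So $\nu$ has continuous potentials, and we may use $\omega=\vartheta+b\nu$ as the reference current. Orbifold K\"ahler forms in $L$ are then of the form $\omega_\vp$ with $\vp$ continuous. Put
\[
u=\pi_*(\vp\,\vartheta),\qquad \psi=\vp-u ,
\]
and normalize $\vp$ by $\int u\,\nu=0$. The function $u$ is continuous, $\pi_*(\psi\vartheta)=0$, and
\begin{equation}\label{eqbeta}
(b+V_0)\nu+dd^cu=\pi_*(\vartheta\wedge\omega_\vp)\geq0 .
\end{equation}
All the functions involved are differences of continuous quasi-plurisubharmonic functions. Hence the products, integrations by parts and Cauchy--Schwarz inequalities below are valid by Bedford--Taylor theory \cite{BT}.

\subsection{Two estimates}

\begin{lemma}\label{lemfibre}
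If $\vp$ is $\iota$-invariant, then $\frac{11}{12}\kappa\int(-\psi)\MA(\vp)\le\Ent(\vp)+C$.
\end{lemma}

\begin{proof}
Put $\alpha_1=\frac{11}{12}\kappa$ and $\lambda=\frac{23}{24}\kappa$. By \eqref{eqJensen} it suffices to bound $\int e^{-\alpha_1\psi}\mu$. We work in finitely many trivializations of $S\to\PP^1$. Put $w=(y_0/y_1)^2$, and let $\|\cdot,\cdot\|$ denote the chordal distance.

On a fibre $X_x$ with $x\neq x_j$, the function $v=\vp+\rho$ is invariant and $\theta_0$-subharmonic. Its Laplacian $\theta_0+dd^cv$ is an invariant probability measure; let $\sigma_x$ be its image on the $w$-sphere. Green's formula, averaged over $\iota$, gives
\[
\sup_{X_x}v-v\le C-\int\log\|w,w'\|\,d\sigma_x(w').
\]
Moreover $u(x)\le\sup_{X_x}\vp$, and $\sum\epsilon_j\log\|x,x_j\|^2-C\le\rho\le0$ on $X_x$. By Jensen's inequality,
\begin{equation}\label{eqexp}
e^{-\alpha_1\psi}\le C\prod_j\|x,x_j\|^{-2\alpha_1\epsilon_j}\int\|w,w'\|^{-\alpha_1}d\sigma_x(w').
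\end{equation}

Let $w_x=-h_1(x)/h_0(x)$ be the image of $D\cap X_x$. The image of $\mu$ in the variables $(x,w)$ has density at most
\[
\frac{C}{\|w,0\|\,\|w,\infty\|\,\|w,w_x\|^{2-\kappa}}\ \prod_{i=1}^2\|x,\pi(C_i)\|^{-2+2/p_i}\ \prod_j\frac1{\|x,x_j\|^2+\|w,0\|}.
\]
Since $\kappa\le1$, distinguishing the cases $\|w,0\|\geq\frac12\|w_x,0\|$ and $\|w,0\|<\frac12\|w_x,0\|$ gives
\[
\|w,0\|^{-1}\|w,w_x\|^{\kappa-2}\le\frac{2}{\|w_x,0\|}\big(\|w,0\|^{\kappa-2}+\|w,w_x\|^{\kappa-2}\big).
\]
The same holds with $\infty$ in place of $0$. We also have
\[
\big(\|x,x_j\|^2+\|w,0\|\big)^{-1}\le\|x,x_j\|^{-2\lambda}\|w,0\|^{\lambda-1}.
\]
So the density is at most
\[
C\,r(x)\big(\|w,0\|^{\lambda-2}+\|w,\infty\|^{\lambda-2}+\|w,w_x\|^{\lambda-2}\big).
\]
Here $r$ is locally bounded except for poles at distinct points: of order $1$ at the roots of $h_0h_1$, of order $2-2/p_i$ at $\pi(C_i)$, and of order $2\lambda$ at $x_j$.

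Since $\alpha_1<\lambda$, the integral of $\|w,w'\|^{-\alpha_1}\|w,w''\|^{\lambda-2}$ over the $w$-sphere is bounded uniformly in $w'$ and $w''$. Thus by \eqref{eqexp} we are left with an integral over $x$. It converges, because all the poles have order less than $2$; at $x_j$ the order is $2\lambda+2\alpha_1\epsilon_j<2$.
\end{proof}

\begin{lemma}\label{lemenergy}
There is $b_0$, independent of the small numbers $\epsilon_j$, such that for $b\geq b_0$
\[
\tfrac56\kappa\int(-\psi)\MA(\vp)+\cJ_{K'}(\vp)\geq-C .
\]
\end{lemma}

\begin{proof}
Write $Q(T)=\int d\psi\wedge d^c\psi\wedge T$, and consider
\[
q_1=Q(\vartheta),\quad q_2=Q(\nu),\quad q_3=Q\big((b+V_0)\nu+dd^cu\big),\quad q_4=Q(\omega_\vp),\quad q_5=\int_{\PP^1}du\wedge d^cu .
\]
These numbers are non-negative, the third by \eqref{eqbeta}. Put $q_0=Q(\omega_u)=q_1+q_3-V_0q_2$.

The measures $\vartheta^2$ and $\vartheta\wedge\nu$ have $L^2$ densities, so the averages of $\vp$ against them are within $O(1)$ of $\sup\vp$. By our normalization, $\int\psi\,\vartheta^2=\int\vp\,\vartheta^2=O(1)$. Since $\pi_*(\psi\vartheta)=0$ and $\omega_u-\vartheta$ is pulled back from the base, it follows that
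\[
\int\psi\,\omega_u^2=O(1),\qquad\int\psi\,\vartheta\wedge\omega_u=O(1),\qquad\int\psi\,\nu\wedge\omega_u=0 .
\]
Also $V\cE(u)=V\cE_\vartheta(u)=-q_5$ and $\cE_\nu(u)=0$. Apply \eqref{eqcocycle} to the pair $(\vp,u)$ and integrate by parts. With $W=q_5+\frac13(2q_0+q_4)$ we obtain
\begin{align*}
V\textstyle\int(-\psi)\MA(\vp)&=q_0+q_4+O(1), & V\cE(\vp)&=-W+O(1),\\
V\cE_\vartheta(\vp)&=-q_1-q_5+O(1), & V\cE_\nu(\vp)&=-q_2 .
\end{align*}
Up to $O(1)$, the quantity in the lemma multiplied by $V$ is therefore
\begin{equation}\label{eqq}
\kappa q_1+\frac\kappa6q_0+\frac\kappa2q_4-\gamma q_2+\frac{\gamma'}VW\ \geq\ \frac\kappa6q_3+\frac\kappa2q_4+\frac{\gamma'}Vq_5-C_0\,q_2 ,
\end{equation}
where $C_0>0$ is independent of $b\geq1$ and of the small $\epsilon_j$.

It remains to bound $q_2$. Since $\int\psi\,\omega_u\wedge dd^cu=0$, we have
\[
q_3-(b+V_0)q_2=Q(dd^cu)=-\int\psi\,\omega_\vp\wedge dd^cu=\int d\psi\wedge d^cu\wedge\omega_\vp\geq-\sqrt{q_4q_5}.
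\]
The last step is the Cauchy--Schwarz inequality, together with $L\cdot f=1$. Hence
\[
q_2\le b^{-1}q_3+b^{-1/2}q_4+b^{-3/2}q_5 .
\]
As $V=V_0+2b$ and $\gamma'$ has a fixed positive lower bound, the right-hand side of \eqref{eqq} is non-negative for large $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proppos}]
Increase $b_0$ so that $K\cdot L<0$ for $b\geq b_0$ and small $\epsilon_j$, and let $b\in(b_0,b_0+1)$. Lemmas~\ref{lemfibre} and~\ref{lemenergy} give
\[
\cM\geq\tfrac1{11}\Ent+\cJ_F-C
\]
on invariant potentials. The classes $L$ now lie in a bounded set, so we can fix $H$ and $\alpha$ as in Section~\ref{secentropy}. There is a fixed $c$ such that $cL-F$ is ample for all small $\epsilon_j$, and $F\cdot L\le\sum\epsilon_j$. In Proposition~\ref{propF} choose first $R$ large and then the $\epsilon_j$ small, so that $\cJ_F\geq-\frac1{22}\Ent-C$. Theorem~\ref{thmHe} applies with $G=\langle\iota\rangle$.
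\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Clearly (2) implies (1).

Assume (1). The function $\bfS$ is continuous on the Sasaki cone (it is rational \cite{BHL}), so we may take the structure to be quasi-regular. Then $K\cdot L<0$, and $K$ is not pseudo-effective. By Lemma~\ref{lemtwo} at most one branch curve has positive genus. If $b_2(N)\geq1$, formula \eqref{eqH2} gives (a). If $b_2(N)=0$, then $-K$ is ample, and Remark~\ref{remKPW} gives (b). So (3) holds.

Assume (3). In case (b), $N$ is spin and has a Sasaki--Einstein metric by Remark~\ref{remKPW}. In case (a), take the model $(+)$ with $k=b_2(N)$. Proposition~\ref{proppos} and Lemma~\ref{lemmodels} give a simply connected Seifert bundle with the same homology and spin type as $N$, carrying a cscS metric with $s^T>0$. It is diffeomorphic to $N$. So (2) holds. \hfill$\Box$

\section{Sasaki manifolds without extremal metrics}\label{secasph}

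Let $n\geq2$, and let $X=\mathbb B^n/\Gamma$ be a compact smooth ball quotient containing a smooth totally geodesic divisor $D$. Suitable congruence quotients of arithmetic lattices of simplest type have this property; see for instance \cite{ST}.

\begin{lemma}\label{lemunstable}
There is an ample line bundle $L$ on $X$ such that $c_1(L)$ contains no extremal K\"ahler metric.
\end{lemma}

\begin{proof}
As $D$ is itself a ball quotient, adjunction gives $D|_D\equiv-\frac1{n+1}K_X|_D$. Put $L_t=K_X+(n+1-t)D$. Then $L_0$ is nef and big, and numerically trivial on $D$. Hence $L_t$ is ample for $0<t\le n+1$.

Since $X$ has no holomorphic vector fields, extremal metrics have constant scalar curvature. By Ross--Thomas \cite{RT}, if an ample rational class $L$ contains such a metric and $L-cD$ is ample with $c>0$, then
\begin{equation}\label{eqslope}
\frac{\int_0^c\big(a_1(x)+\frac12a_0'(x)\big)dx}{\int_0^ca_0(x)\,dx}\geq-\frac{n\,K_X\cdot L^{n-1}}{2L^n},
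\end{equation}
where
\[
a_0(x)=\frac{L^n-(L-xD)^n}{n!},\qquad a_1(x)=-\frac{K_X\cdot\big(L^{n-1}-(L-xD)^{n-1}\big)}{2(n-1)!}.
\]
Put $d=(-D|_D)^{n-1}>0$. For $L=L_0$ we find
\[
a_0(x)=\frac{d\,x^n}{n!},\qquad a_1(x)=-\frac{(n+1)\,d\,x^{n-1}}{2(n-1)!},
\]
so the left-hand side of \eqref{eqslope} is $-n(n+1)/(2c)$. Fix $c\in(0,1)$ so small that \eqref{eqslope} fails for $L_0$. By continuity it fails for $L_t$ when $t>0$ is small and rational. Let $L$ be an integral multiple of such an $L_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $N$ be the circle bundle associated with a positive power of $L$. It is a regular Sasaki manifold. Different powers give infinitely many homotopy types, because the torsion of $H^2(N,\Z)$ is unbounded. The manifold $N$ is aspherical, and $\Pi=\pi_1(N)$ is a central extension of $\Gamma$ by an infinite cyclic group $\langle z\rangle$. Since $\Gamma$ has trivial centre, $\langle z\rangle$ is the centre of $\Pi$.

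Let $N'$ be a closed Sasaki manifold homotopy equivalent to $N$. By \cite{CR}, the fundamental group of a torus acting effectively on $N'$ injects into the centre of $\Pi$. So the Reeb flow is an effective circle action, which we parametrize with period one. Replacing $z$ by $z^{-1}$ if necessary, the lifted flow $\phi_t$ on the universal cover satisfies $\phi_1=z^j$ for some $j\geq1$.

We claim that the action is free. The diffeomorphism $\phi_{1/j}z^{-1}$ has finite order and commutes with $\Pi$. If it were not the identity, one of its powers would have prime order $p$. By Smith theory, the fixed set $Z$ of that power would be a mod $p$ acyclic, $\Pi$-invariant submanifold. Then
\[
H_{2n+1}(Z/\Pi,\Z/p)=H_{2n+1}(\Pi,\Z/p)\neq0 .
\]
So $Z$ would have full dimension, which is impossible. Thus $\phi_{1/j}=z$, and $j=1$ by effectiveness. If a point had isotropy of order $q>1$, then $z$ would have a $q$-th root in $\Pi$. This is impossible because $\Gamma$ is torsion-free, and the claim follows.

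Therefore $X'=N'/S^1$ is a compact aspherical K\"ahler manifold with fundamental group $\Pi/\langle z\rangle=\Gamma$. Its K\"ahler class is proportional to the Euler class of $N'\to X'$, which is the class of the extension $\Pi$ up to sign. By Siu's theorem \cite{Siu}, the induced homotopy equivalence $X'\to X$ is homotopic to a holomorphic or antiholomorphic diffeomorphism. The transverse metric of $N'$ thus becomes a K\"ahler metric on $X$ whose class is a real multiple of $c_1(L)$, necessarily a positive one. By Lemma~\ref{lemunstable} it is not extremal.
\end{proof}

\end{document}
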